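\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,tikz}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1.}}{\hfill\qed\par\medskip}

\begin{document}
\title[Periodic billiard orbits in right triangles]
{Periodic billiard orbits in right triangles\\ from two half-turns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of Troubetzkoy's theorem that all
but countably many points of an irrational right triangle have a dense set of
periodic directions. Density of the periodic orbits in the phase space follows.
\end{abstract}
\maketitle

\section{Introduction}

In the billiard in a polygon $P$, a point travels in straight lines and bounces
off the sides as light does off a mirror. An orbit which reaches a corner ends
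there. The phase space consists of the pairs $(p,\theta)$ of a position and a
direction. The polygon is rational if its angles lie in $\pi\mathbb{Q}$, and
irrational otherwise.

Rational polygons have many periodic orbits. Masur \cite{Ma} proved that their
directions are dense, and Boshernitzan, Galperin, Kr\"uger and Troubetzkoy
\cite{BGKT} that they are dense in the phase space. Vorobets \cite{Vo} found a
dense set of periodic directions at almost every point, and Nguyen, Pan and Su
\cite{NPS} at all but finitely many points. For a general polygon even the
existence of one periodic orbit was announced only recently, by Forni
\cite{Fo}.

More is known for right triangles. Cipra, Hanson and Kolan \cite{CHK} showed
that almost every orbit perpendicular to a side is periodic. The next two
theorems are the main results of Troubetzkoy's paper \cite{Tr2}. The first had
appeared in \cite{Tr1} for triangles whose smaller angle lies in
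$(\pi/6,\pi/4)$.

\begin{theorem}\label{phase}
In every irrational right triangle the periodic orbits form a dense subset of
the phase space.
\end{theorem}

\begin{theorem}\label{point}
Every irrational right triangle $P$ has a countable subset $B$ such that, for
each $p\in P\setminus B$, the directions $\theta$ for which $(p,\theta)$ is
periodic are dense in the circle.
\end{theorem}

The argument of \cite{Tr1,Tr2} aims at a complete description of one invariant
surface. It counts strips, shows that escape orbits are unique, selects a
perpendicular direction according to the angle of $P$, and analyses the
generalized diagonals, in order to conclude that all but countably many orbits
on the surface are periodic. We need none of these steps, and no recurrence
theorem or theory of interval exchanges. We look for just one periodic orbit
through a given point, and obtain it by composing two half-turns. The tools are
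plane geometry and winding numbers. There is a second reason to avoid the
complete description: it fails for at least one triangle, as the remark at the
end shows.

Several ingredients are borrowed. The surface made of rhombi, its central
symmetry and the final countability argument are taken from \cite{Tr1,Tr2}.
Lemma~\ref{strip} is a special case of a theorem in \cite{GKT}; our proof uses
nearly parallel sides as barriers, in the spirit of \cite{CHK}. Cutting along a
saddle connection and its image under an involution is standard for compact
hyperelliptic surfaces \cite{Li,DU}, and triangulations like that of
Lemma~\ref{roof} occur in \cite[Appendix A]{Ng}. The removal of thin triangles
in Lemma~\ref{outside} is related to the proof of Masur's theorem in \cite{Vo}.
Everything needed for the two theorems is proved below.

\section{Strategy}

Let $P$ have hypotenuse $1$ and smaller angle $\alpha$. For $n\in\Z$ put
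$e_n=e^{2in\alpha}$, and let $R_n$ be the rhombus spanned by $e_n$ and
$e_{n+1}$. Its diagonals cut it into four copies of $P$. Glue $R_{n-1}$ to
$R_n$ by translations along both sides parallel to $e_n$. Adjacent rhombi of the
resulting translation surface $S$ are mirror images. Hence $S$ folds onto $P$,
and straight lines fold onto billiard orbits.

The corners of the rhombi are the \emph{vertices} of $S$. Each has a
\emph{type}, acute or obtuse, which the gluing respects. Lines on $S$ stop at
vertices but may pass through the \emph{centers} of the rhombi. A \emph{saddle
connection} is a segment joining two vertices, and a \emph{closed geodesic} is a
closed line, which thus meets no vertex. Directions are taken modulo $\pi$.

\begin{proposition}\label{main}
Let $p\in S$ be neither a vertex nor a center, and let $J$ be an open interval
of directions. Then some closed geodesic or saddle connection through $p$ has
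its direction in $J$.
\end{proposition}

\begin{proofof}{Theorems \ref{phase} and \ref{point}}
A generalized diagonal of $P$ is a side or an orbit joining two corners. There
are countably many, each made of finitely many segments. Let $B$ be the
countable set consisting of the corners and the points where two nonparallel
such segments meet. At $p\notin B$ these segments have at most one direction.
Regard $P$ as a quarter of $R_0$ and apply Proposition~\ref{main} to any $J$
avoiding that direction. Saddle connections, and closed geodesics through a
center, fold onto unions of generalized diagonals. So we get a closed geodesic
missing the centers, and it folds onto a periodic orbit. This proves
Theorem~\ref{point}. Theorem~\ref{phase} follows because $P\setminus B$ is dense
in $P$.
\end{proofof}

The half-turns of the rhombi fit together to an involution $\sigma$ of $S$. It
preserves types, and its fixed points are the centers. Each $R_n/\sigma$ is a
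disc with two sides and two corners, one of each type. In $Q=S/\sigma$ these
discs lie side by side, like the lunes between the meridians of a globe. We draw
$Q$ in the plane. Finitely many consecutive lunes form a closed disc with both
vertices on its boundary.

A \emph{loop} is a saddle connection $v$ whose ends have the same type. If
$\sigma v=v$ we call $v$ a \emph{fold}; its midpoint is then a center. Otherwise
$v$ and $\sigma v$, being parallel, do not cross, so $v$ projects to a Jordan
curve in $Q$. The points of $S$ which project inside this curve form the
\emph{pocket} of $v$. The pocket lies on one side of $v$, its boundary is
$v\cup\sigma v$, and all vertices in its closure have the same type. The
interior angle of the curve at its vertex is a positive multiple of $\pi$, which
we call the \emph{size} of $v$. A fold has size $0$ and an empty pocket.

Winding numbers are always taken in $Q$. Thus a point off $v\cup\sigma v$ lies
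in the pocket of a loop $v$ exactly when $v$ winds around it.

A plane domain is \emph{empty} if it comes with a map $f$ into $S$ which is
locally a translation and misses the vertices. We name the points of its closure
after their images. If a convex empty domain contains a center $c$, then
$f(2c-z)=\sigma f(z)$ wherever both sides are defined.

\begin{lemma}\label{strip}
An empty half-strip is periodic: $f$ is invariant under a nonzero translation
along it.
\end{lemma}

\begin{lemma}\label{roof}
Let $v$ be a loop which is not a fold.
\begin{enumerate}
\item[(a)] Suppose an empty triangle in the pocket has base $v$ and a vertex as
its apex. Then its other sides are loops of smaller size, whose pockets do not
meet the triangle.
\item[(b)] Let the vector $\psi$ point across $v$ into the pocket and be
parallel to no saddle connection. Then the ends of $v$ are joined by a chain of
folds which meets each ray from $v$ in the direction $\psi$ once, such that the
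polygon between $v$ and the chain is empty and lies in the pocket.
\end{enumerate}
\end{lemma}

We call this chain the \emph{roof} of $v$ in the direction $\psi$. A fold is its
own roof.

\emph{From now on suppose that Proposition~\ref{main} fails for $p$ and $J$.}
Then it fails for $\sigma p$ as well. A \emph{copy} is a point of the plane
which represents $p$ or $\sigma p$.

\begin{lemma}\label{outside}
No loop with direction in $J$ has $p$ in its pocket.
\end{lemma}

\begin{lemma}\label{facing}
Suppose a line through $p$ with direction in $J$ meets no vertex. Make it the
$x$-axis, with any origin and unit for which $|x_p|\le1$. For each small $h>0$
there are an empty rectangle
\[
C=(-5,b)\times(y_-,y_+),\qquad -h<y_-<0<y_+<h,
\]
and a chord $v=XY$ of $C$ which is a loop, such that, for a suitable orientation
of the $y$-axis:
\begin{enumerate}
\item[(a)] $13<x_X\le x_Y$ and $y_Y<y_X=y_+$;
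\item[(b)] $y_Y<0$ or $x_Y>x_X+10$;
\item[(c)] if $C$ contains no copy with $x>1$, then $v$ is a fold or its pocket
lies on the side away from $p$.
\end{enumerate}
\end{lemma}

We shall use the last lemma twice. The first time, a fold in the roof of $v$
provides a center visible from $p$, and the half-turn about it joins $p$ to
$\sigma p$. The second time, we find a fold visible from both $p$ and
$\sigma p$. The half-turn about its midpoint then joins $p$ to itself.

\section{Proofs}

\begin{proofof}{Lemma \ref{strip}}
Let the half-strip be $H=(0,\infty)\times(0,3\eta)$. Since $\alpha/\pi$ is
irrational, the vertical extent of $e_n$ is less than $\eta$ for infinitely many
$n$ of each sign. For such $n$, the sides between $R_{n-1}$ and $R_n$ miss
$H'=(1,\infty)\times(\eta,2\eta)$, as otherwise their ends would lie in $H$. So
$f(H')$ lies in finitely many rhombi. Comparing areas gives $f(z+u)=f(z)$ for
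some $z$ and some $u\ne0$. This identity then holds throughout $H\cap(H-u)$, and
extends $f$ to $\bigcup_{k\in\Z}(H+ku)$. If $u$ were not horizontal, this union
would contain arbitrarily large empty discs. But every point of $S$ is within
distance $1$ of a vertex.
\end{proofof}

\begin{proofof}{Lemma \ref{roof}}
(a) Let $u$ be one of the other sides. Apart from its ends it runs inside the
pocket of $v$. So it is a loop, its pocket is contained in that of $v$, and its
size is smaller. If $u$ or $\sigma u$ passed through the triangle, it would do
so parallel to the side $u$ and hence cross $v$, which is impossible. As the
triangle borders on $v$, it lies outside the pocket of $u$.

(b) Slide $v$ in the direction $\psi$. The moving segment cannot reach the
boundary of the pocket without touching a vertex, because $v$ and $\sigma v$ are
parallel to it and of the same length. Nor can it move inside the pocket
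forever, since by Lemma~\ref{strip} it would return to $v$. So it meets a first
vertex, and by the choice of $\psi$ it does so at an interior point. Take the
triangle with base $v$ and this apex. By (a) and induction on the size, its
other two sides have roofs in the direction $\psi$. Together these form a roof
of $v$.
\end{proofof}

The remaining proofs use three observations.
\begin{enumerate}
\item[(i)] Segments whose ends are vertices or copies have length bounded below.
So those lying in a thin enough strip with direction in $J$ have their
directions in $J$. We always take $h$ small enough for this.
\item[(ii)] If a segment with direction in $J$ joins two copies, then one is $p$
and the other is $\sigma p$, for otherwise it would close up. Hence $\sigma$
reverses the segment, and its midpoint is a center. In particular a thin empty
rectangle with direction in $J$ contains at most two copies.
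\item[(iii)] By the argument principle, the boundary of an empty triangle, if it
avoids the copies, winds around $p$ once for each copy inside.
\end{enumerate}

\begin{proofof}{Lemma \ref{outside}}
Let $v$ be a counterexample of least size. It suffices to find a triangle as in
Lemma~\ref{roof}(a) which contains no copy and whose sides have directions in
$J$. Indeed, by (iii) one of its other sides then winds around $p$, and is a
smaller counterexample.

Place $v$ on $[0,\ell]\times\{0\}$ with its pocket above. For small $h$ the box
$[0,\ell]\times(0,h]$ lies in the pocket and contains no vertex or copy. Push
each of its vertical sides outwards until it meets a vertex of height in
$(0,h)$. The open rectangle $C=(a,b)\times(0,h)$ so obtained stays in the
pocket, whose boundary is horizontal.

If $C$ is unbounded, it is periodic by Lemma~\ref{strip}. Raise its top until it
meets a vertex, which then recurs periodically. The enlarged strip consists of
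horizontal closed geodesics, so it lies in the pocket and contains no copy. A
distant vertex on its top serves as the apex.

If $C$ is bounded, let $V=(a,y_V)$ and $W=(b,y_W)$ be the lowest vertices of
positive height on its vertical sides. Suppose that the triangles over $v$ with
apexes $V$ and $W$ both contain a copy. These copies have abscissas in $(a,0)$
and $(\ell,b)$, so their sum $Z$ satisfies $a<x_Z<b$. By (ii), $Z/2$ is a
center. Hence each of the points $Z$, $Z-V$, $Z-W$ is a vertex if it lies in
$\overline C$. For $Z$ this forces $y_Z\ge h$. Since also $y_Z<y_V+y_W$, the
point $Z-V$ has height in $(0,y_W)$. Its abscissa is positive, so the choice of
$W$ forces $x_Z-a>b$. In the same way $Z-W$ gives $x_Z-b<a$. These inequalities
are incompatible, so one of the two triangles contains no copy.
\end{proofof}

\begin{proofof}{Lemma \ref{facing}}
Take $h$ so small that $[-5,13]\times[-h,h]$ contains no vertex. Push the right
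side of its upper half to the right until it meets a vertex of height in
$(0,h)$, and let $V_1$ be the lowest one met. Lower the top to the height of
$V_1$ and repeat. Every push ends, since otherwise the axis would be a closed
geodesic by Lemma~\ref{strip}. We obtain vertices $V_k=(x_k,y_k)$, with $x_k$
increasing and $y_k>0$ decreasing, such that $(-5,x_{k+1})\times(0,y_k)$ is
empty. By (i), $x_k\to\infty$ and the negative slopes of the saddle connections
$V_kV_{k+1}$ tend to $0$. Construct $W_1,W_2,\dots$ below the axis in the same
way.

We have $x_{k+1}>x_k+10$ infinitely often. Indeed, up to the rotations of $S$
which shift the index of the rhombi, only finitely many pairs of saddle
connections of bounded length meet at a vertex at a bounded angle. If the gaps
were bounded, the angles of the chain $V_1V_2\dots$, which tend to $\pi$, would
therefore equal $\pi$ from some point on. The slopes would then be constant and
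could not tend to $0$.

Choose a large $k$ with $x_{k+1}>x_k+10$, and let $W$ be the last $W_j$ with
abscissa less than $x_{k+1}$. The rectangle $C=(-5,x_{k+1})\times(y_W,y_k)$ is
empty, and has $V_k$, $V_{k+1}$, $W$ on three different sides. Two of these
vertices have the same type. Call them $X$ and $Y$, with $x_X\le x_Y$, and
orient the $y$-axis so that $y_X>0$. Then (a) and (b) hold, and $X$ is the
leftmost vertex on the top of $C$.

For (c), suppose that the pocket lies on the side of $v$ facing $p$. By
Lemma~\ref{outside} it does not contain $p$. So some translate $X'Y'$ of $XY$,
representing $v$ or $\sigma v$, separates $p$ from $v$ in $C$. It crosses the
open segment $pX$, so it is shifted strictly to the left. As $Y'\notin C$, this
forces $y_{Y'}\le y_-$, and hence $0<y_{X'}\le y_X$. As $X'$ lies neither in $C$
nor on its top to the left of $X$, we get $x_{X'}\le-5$. Thus the axis-parallel
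rectangle with diagonal $X'Y'$ contains $p$. Up to $\sigma$, it represents the
same part of $S$ as the rectangle with diagonal $XY$. The latter lies in
$C\cap\{x>1\}$ and therefore supplies a copy there.
\end{proofof}

\begin{proofof}{Proposition \ref{main}}
In the setting of Lemma~\ref{facing}(c), suppose that the ray from a point
$q\in[-1,1]\times\{0\}$ in a direction $\psi$ meets a fold $w$ of the roof of
$v$ in that direction. Then $q$ \emph{sees} $w$, meaning that the segment from
$q$ to any interior point of $w$ meets no vertex. Indeed, this segment stays in
the band of lines parallel to $\psi$ through $w$, so it runs in $C$ up to $v$
and under the roof afterwards. As it crosses $v$, its direction lies in $J$ when
$h$ is small.

\smallskip
\emph{The first half-turn.} We claim that a segment with direction in $J$ joins
$p$ to a center. Only countably many lines through $p$ meet a vertex, so we can
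apply Lemma~\ref{facing}. If $C$ contains a second copy, the claim follows from
(ii). Otherwise take a ray from $p$ across $v$ which is parallel to no saddle
connection. It meets a fold of the corresponding roof. Then $p$ sees this fold,
whose midpoint is a center.

\smallskip
\emph{The second half-turn.} Put this center at the origin, with $p=(1,0)$ and
$\sigma p=(-1,0)$. The axis meets no vertex, since by symmetry it would then be
a saddle connection through $p$. Apply Lemma~\ref{facing} to it. By (ii), the
only copies in $C$ are $(\pm1,0)$, so (c) applies. By symmetry $-C$ is empty and
contains no other copy, and the segment from $X$ to $-X$ is a fold.

Let $K$ be the open cone of rays from $-X$ through the points $(t,0)$ with
$1<t<5$ (Figure~\ref{fig}). Their directions lie in $J$ when $h$ is small. Such
a ray runs in $-C$ up to the axis, and reaches the height of $X$ at the abscissa
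$x_X+2t\in(x_X,x_X+10)$. By (a) and (b) it crosses $v$ on the way. Fix a vector
$\psi=X+(t_0,0)$ with $4<t_0<5$ which is parallel to no saddle connection.
Follow each ray of $K$ until it first meets the roof of $v$ in the direction
$\psi$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.82cm,y=1.15cm,font=\footnotesize]
\fill[black!12] (-4,-1.5)--(5.637,1.786)--(7.86,1.465)--cycle;
\draw[black!50] (-4,0)--(9,0);
\draw[dotted] (-2,-0.7) rectangle (8.4,1.5);
\draw (-4,-1.5)--(4,1.5);
\draw[thick] (4,1.5)--(8.4,0.3);
\draw[thick] (4,1.5)--(5.4,1.82)--(9,1.3)--(8.4,0.3);
\draw[dashed] (0.4,0)--(6.797,1.618);
\draw[dashed] (-0.4,0)--(6.288,1.692);
\foreach \a/\b in {-4/-1.5,4/1.5,8.4/0.3,5.4/1.82,9/1.3,0.4/0,-0.4/0}
  \fill (\a,\b) circle (1.4pt);
\node[below] at (-4,-1.5) {$-X$};
\node[above] at (3.9,1.5) {$X$};
\node[right] at (8.4,0.3) {$Y$};
\node[below] at (0.4,0) {$p$};
\node[above] at (-0.6,0) {$\sigma p$};
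\node[below] at (6.8,0.72) {$v$};
\node[above] at (7.2,1.58) {$w$};
\node at (-1.5,1.15) {$C$};
\node at (-0.9,-0.55) {$K$};
\end{tikzpicture}
\caption{The cone $K$ and the roof of $v$, not to scale. The dashed lines have
direction $\psi$.}
\label{fig}
\end{figure}

Suppose that a ray arrives at a vertex $U$ of the roof, after crossing $v$ at
$z$. Then $U$ has the type of $X$, so the segment $u$ from $-X$ to $U$ is a
loop. The open triangle with corners $-X$, $z$, $X$ lies in $C\cup(-C)$ and
contains exactly one copy, namely $(1,0)$. By (iii) its boundary winds around
$p$. In $Q$ this boundary is the sum of three closed paths: the loop $u$, the
path $U\to z\to X$, and the fold from $X$ to $-X$. The fold does not wind around
$p$. Neither does the second path, because it lies in the closure of the pocket
of $v$, which misses $p$ by Lemma~\ref{outside}. So $u$ winds around $p$,
contrary to the same lemma.

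Thus no ray of $K$ arrives at a vertex, and by connectedness all of them arrive
at the same fold $w$. The two rays $(\pm1,0)+\lambda\psi$ lie in $K$ as soon as
they reach the half-plane $x\ge x_X$, which contains $v$. Indeed, there
$\lambda\ge(x_X-1)/(x_X+5)>2/3$, and the point with parameter $\lambda$ is on
the ray from $-X$ with
\[
t=\frac{\pm1+\lambda t_0}{1+\lambda}\in(1,5).
\]
Hence these two rays also meet $w$, and both $(1,0)$ and $(-1,0)$ see $w$.

The half-turn about the midpoint $c$ of $w$ takes $\sigma p=(-1,0)$ to the point
$2c+(1,0)$, which represents $p$ and sees $w$ from the other side. Like $(1,0)$,
this point lies in the band through $w$ parallel to $\psi$. So the segment from
$(1,0)$ to $2c+(1,0)$ crosses $w$, meets no vertex, and has its direction in
$J$. It is a closed geodesic through $p$, a contradiction.
\end{proofof}

\noindent{\bf Remark.} The following example is not used above. According to
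\cite[Theorem~3]{Tr1} and \cite[Theorem~6]{Tr2}, if $\pi/6<\alpha<\pi/4$ then
all but countably many orbits on the invariant surface of the direction
perpendicular to the longer leg are periodic. A result of Slipantschuk, Bandtlow
and Just \cite[Theorem~1 and Section~3.1]{SBJ} yields an exception. Take an
isosceles triangle with base angle $\beta\in(\beta_*,3\pi/10)$, where
$\beta_*\approx49.5^\circ$, and let $\phi\in(0,\pi)$ solve
$\sin(6\beta+\phi)-\sin(2\beta+\phi)+\sin\phi=0$. They prove that the orbits
leaving the base at the angle $\phi$ induce on it the rotation with rotation
number $\omega=\cos3\beta/(2\cos\beta\cos4\beta)$. With $x=2\cos2\beta$ we have
$\omega=(x-1)/(x^2-2)$ and
\[
\sin14\beta-\sin10\beta+\sin8\beta=(x^2-2)(x^4-4x^2+x+1)\sin2\beta .
\]
Let $x\approx-0.396$ be a root of the quartic, so that
$\beta\approx50.7^\circ$ and $\phi=8\beta-2\pi$. The quartic is irreducible
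modulo $2$ and has a root below $-2$, so $\omega$ and $\beta/\pi$ are
irrational. Half of the isosceles triangle is a right triangle with
$\alpha=\pi/2-\beta\approx39.3^\circ$, whose longer leg is perpendicular to the
base. Since $\phi\equiv-8\alpha\pmod{2\pi}$, the surface in question carries
uncountably many nonperiodic orbits.

\begin{thebibliography}{BGKT}

\bibitem[BGKT]{BGKT} M.~Boshernitzan, G.~Galperin, T.~Kr\"uger and
S.~Troubetzkoy, \emph{Periodic billiard orbits are dense in rational polygons},
Trans. Amer. Math. Soc. 350 (1998), 3523--3535.

\bibitem[CHK]{CHK} B.~Cipra, R.~Hanson and A.~Kolan, \emph{Periodic trajectories
in right-triangle billiards}, Phys. Rev. E 52 (1995), 2066--2071.

\bibitem[DU]{DU} V.~Delecroix and C.~Ulcigrai, \emph{Diagonal changes for
surfaces in hyperelliptic components}, arXiv:1310.1052.

\bibitem[Fo]{Fo} G.~Forni, \emph{Existence of a periodic orbit for billiards in
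polygons}, arXiv:2606.10102.

\bibitem[GKT]{GKT} G.~Galperin, T.~Kr\"uger and S.~Troubetzkoy, \emph{Local
instability of orbits in polygonal and polyhedral billiards}, Comm. Math. Phys.
169 (1995), 463--473.

\bibitem[Li]{Li} K.~Lindsey, \emph{Counting invariant components of
hyperelliptic translation surfaces}, arXiv:1302.3282.

\bibitem[Ma]{Ma} H.~Masur, \emph{Closed trajectories for quadratic differentials
with an application to billiards}, Duke Math. J. 53 (1986), 307--314.

\bibitem[Ng]{Ng} D.-M.~Nguyen, \emph{Translation surfaces and the curve graph in
genus two}, arXiv:1506.05966.

\bibitem[NPS]{NPS} D.-M.~Nguyen, H.~Pan and W.~Su, \emph{Existence of closed
geodesics through a regular point on translation surfaces}, arXiv:1712.09066.

\bibitem[SBJ]{SBJ} J.~Slipantschuk, O.~F.~Bandtlow and W.~Just,
\emph{Non-periodic not everywhere dense trajectories in triangular billiards},
arXiv:2406.17734.

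\bibitem[Tr1]{Tr1} S.~Troubetzkoy, \emph{Periodic billiard orbits in right
triangles}, Ann. Inst. Fourier 55 (2005), 29--46; arXiv:math/0405280.

\bibitem[Tr2]{Tr2} S.~Troubetzkoy, \emph{Periodic billiard orbits in right
triangles II}, arXiv:math/0505637.

\bibitem[Vo]{Vo} Ya.~Vorobets, \emph{Periodic geodesics on translation
surfaces}, arXiv:math/0307249.

\end{thebibliography}
\end{document}
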